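\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{example}[Theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Exact conditions for boundary regularity with variable exponent]{Necessary and sufficient conditions for boundary regularity estimates with variable exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the variable exponents for which H\"older and gradient estimates hold up to the boundary for elliptic equations in divergence form. These estimates were known for log-H\"older continuous exponents; here no continuity is assumed. For the gradient estimate, log-H\"older continuity is replaced by a Dini condition and a trace condition on a modulus attached to the H\"older exponent. For the H\"older estimate with continuous coefficients, the exact condition on the divergence term is strictly stronger than the one suggested by the Newtonian kernel. Its necessity rests on a converse to Meyers' theorem: an arbitrarily small perturbation of the Laplacian can concentrate the gradient of a solution on any prescribed set, with a power gain. We also obtain Schauder estimates of every order on curved domains, with no loss in the exponent.
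\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $x=(x',x_n)$. Write $B_r^+(y)=B_r(y)\cap\{x_n\ge0\}$ and $B_r'(y)=B_r(y)\cap\{x_n=0\}$, omitting the centre when it is $0$. We study the problem
\begin{equation}\label{eq}
\begin{cases}
-\dv(A\nabla u)=f+\dv F+Vu+b\cdot\nabla u&\text{in }B_1^+,\\
u=g\quad\text{or}\quad(A\nabla u+F)\cdot\nu=h&\text{on }B_1',
\end{cases}
\end{equation}
where $A$ is continuous, symmetric and uniformly elliptic, and $\nu=-e_n$. A weak solution is a function $u\in H^1\cap L^\infty(B_1^+)$ with $b\cdot\nabla u\in L^1$ and
\[
\int_{B_1^+}(A\nabla u+F)\cdot\nabla\phi=\int_{B_1^+}(f+Vu+b\cdot\nabla u)\phi+\int_{B_1'}h\phi
\]
for all $\phi\in C_c^\infty(B_1)$. In the Dirichlet case $\phi$ is supported in $\{x_n>0\}$, and $u$ has trace $g$ on $B_1'$.

Schauder theory in H\"older spaces with variable exponent was developed by Bies and G\'orka \cite{BG1,BG2}. Vita \cite[Theorems 1.1 and 1.2]{V} proved $C^{0,\alpha(\cdot)}$ and $C^{1,\alpha(\cdot)}$ estimates for \eqref{eq} up to the boundary, with data in variable Lebesgue spaces. To our knowledge these are the strongest available results for \eqref{eq}. In all these works the exponents are log-H\"older continuous, that is, they have modulus of continuity $C/|\log t|$. For equations with $p(x)$-growth, which are a different problem, this hypothesis has recently been relaxed in \cite{ABD}.

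Our aim is to determine exactly which exponents can appear in the two theorems of \cite{V}. Some of the ingredients are well known. Dini-type conditions on a fixed modulus go back to Zygmund and to Bari and Stechkin \cite{BS}. Nakai \cite{N} showed that conditions of this type suffice for singular integrals to be bounded on Campanato spaces with variable growth. The logarithmic loss that occurs without them is familiar from pointwise regularity \cite{J}. Our sufficiency proofs use Campanato's comparison method \cite{Ca}, with errors summed into potentials as in \cite{DM}. The main work lies in finding the right conditions and proving that they are necessary.

\subsection{Variable exponent spaces}
A Lebesgue exponent is any measurable function $p$ with values in $[1,\infty]$, and $p'$ is its pointwise conjugate. We set
\[
\|f\|_{p(\cdot)}=\inf\Big\{\lambda>0:\int|f/\lambda|^{p(x)}\,dx\le1\Big\},
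\]
where $t^\infty=0$ for $t\le1$ and $t^\infty=\infty$ for $t>1$. We use the inclusions between these spaces on bounded sets, and the norm conjugate formula \cite[Corollary 3.2.14]{DHHR}
\begin{equation}\label{dual}
\tfrac12\|G\|_{p'(\cdot)}\le\sup_{\|f\|_{p(\cdot)}\le1}\int|fG|\le2\|G\|_{p'(\cdot)}.
\end{equation}
By monotone convergence, bounded $f$ suffice in \eqref{dual}.

A H\"older exponent is any function $\alpha:B_1^+\to[0,1]$. For $X\subset B_1^+$, the space $C^{0,\alpha(\cdot)}(X)$ consists of the continuous functions for which
\[
\|u\|_{C^{0,\alpha(\cdot)}(X)}=\sup_X|u|+\sup_{x\ne z\in X}\frac{|u(x)-u(z)|}{|x-z|^{\alpha(x)}}
\]
is finite. The spaces $C^{k,\alpha(\cdot)}$ are defined by applying this to the derivatives of order at most $k$. They are algebras. Our conditions involve the \emph{moduli}
\[
\omega(y,r)=\inf_{x\in B_1^+}(r+|x-y|)^{\alpha(x)},\qquad
\omega_\partial(y,r)=\inf_{x\in B_1'}(r+|x-y|)^{\alpha(x)} .
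\]
Lemma \ref{osc} shows that $\omega(y,r)$ is, up to constants, the largest oscillation on $B_r^+(y)$ of a function of norm one.

\subsection{Structure of the paper and main results}
The H\"older estimate, for $V\in L^{m_1(\cdot)}$ and $b\in L^m$, is
\begin{equation}\label{C0}
\|u\|_{C^{0,\alpha(\cdot)}(B_R^+)}\le C\left(\|u\|_\infty+\|f\|_{p(\cdot)}+\|F\|_{q(\cdot)}+
\begin{cases}\|g\|_{C^{0,\alpha(\cdot)}(B_1')}\ \text{or}\\ \|h\|_{L^{s(\cdot)}(B_1')}\end{cases}\right).
\end{equation}
The gradient estimate, for $A\in C^{0,\alpha(\cdot)}$, $V\in L^{m_1(\cdot)}$ and $b\in L^{m_2(\cdot)}$, is
\begin{equation}\label{C1}
\|u\|_{C^{1,\alpha(\cdot)}(B_R^+)}\le C\left(\|u\|_\infty+\|f\|_{p(\cdot)}+\|F\|_{C^{0,\alpha(\cdot)}}+
\begin{cases}\|g\|_{C^{1,\alpha(\cdot)}(B_1')}\ \text{or}\\ \|h\|_{C^{0,\alpha(\cdot)}(B_1')}\end{cases}\right).
\end{equation}
We say that one of these estimates \emph{holds} if it is true for every $R<1$ and every weak solution of \eqref{eq}. The constant may depend only on $R$, $n$, the exponents, the ellipticity constants, upper bounds for the norms of $V$ and $b$, and on a modulus of continuity of $A$ in \eqref{C0}, or an upper bound for $\|A\|_{C^{0,\alpha(\cdot)}}$ in \eqref{C1}.

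Call $B_r(y)$ an \emph{$R$-ball} if $y\in B_R^+$ and $0<r\le(1-R)/10$. Call it \emph{regular} if $y_n=0$ or $y_n\ge2r$. Each condition below is required for every $R<1$ and on all $R$-balls, with constants that may depend on $R$. Three conditions involve only $\alpha$:
\begin{gather}
\sup_{B_R^+}\alpha<1,\tag{A}\label{A}\\
\omega_\partial(y,r)\le C\omega(y,r)\quad\text{if }y_n=0,\tag{T}\label{T}\\
\int_0^r\omega(y,t)\,\frac{dt}t\le C\omega(y,r).\tag{D}\label{D}
\end{gather}
For a ball $B_r(y)$ put $t_j=2^{-j}r$, $S_j=B^+_{t_j}(y)\setminus B^+_{t_{j+1}}(y)$, and
\[
K_{y,r}(z)=\int_{\min\{|z-y|,r\}}^rt^{1-n}\,dt,\qquad
W_{y,r}(z)=\left(\frac{|z-y|^{1-n}}{\omega(y,r)}\right)^{q'(z)} .
\]

\begin{Theorem}\label{th1}
Let $\underline\alpha=\inf\alpha>0$ and $n<m<\infty$. Let $p,q,m_1,s$ be arbitrary Lebesgue exponents, and put $1/\tilde p=\min\{1,1/q+1/m\}$. Then \eqref{C0} holds for both boundary conditions if and only if \eqref{A} and \eqref{T} hold and, on regular $R$-balls,
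\begin{gather}
\sum_{e\in\{p,m_1,\tilde p\}}\|K_{y,r}\|_{L^{e'(\cdot)}(B_1^+)}+\|K_{y,r}\|_{L^{s'(\cdot)}(B_1')}\le C\omega(y,r),\tag{P}\label{P}\\
\sum_{j\ge0}t_j^{n/\tau'}\|W_{y,r}\|_{L^\tau(S_j)}\le C\qquad\text{for some }\tau=\tau(R)>1.\tag{Q}\label{Q}
\end{gather}
For the conormal problem alone, \eqref{C0} holds if and only if \eqref{A}, \eqref{P} and \eqref{Q} hold.
\end{Theorem}

\begin{Theorem}\label{th2}
Let $\alpha:B_1^+\to[0,1]$ and $p,m_1,m_2$ be arbitrary. Fix one of the two boundary conditions. Put $\varrho_{y,r}(z)=z_n/(y_n+r)$ in the Dirichlet case and $\varrho_{y,r}=1$ in the conormal case. Then \eqref{C1} holds if and only if \eqref{A}, \eqref{T} and \eqref{D} hold and
\begin{equation}
\sum_{e\in\{p,m_1,m_2\}}\|\varrho_{y,r}\|_{L^{e'(\cdot)}(B_r^+(y))}\le Cr^{n-1}\omega(y,r).\tag{M}\label{M}
\end{equation}
\end{Theorem}

\begin{remark}
Both theorems of \cite{V} are special cases (Example \ref{exlog}). Log-H\"older continuity is not necessary for \eqref{C1} (Example \ref{exvalley}), although no weaker modulus of continuity is sufficient (Example \ref{expeak}). Condition \eqref{Q} is strictly stronger than its version with $\tau=1$, which is the one suggested by the kernel of the Laplacian (Example \ref{extau}).

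Theorem \ref{th1} has two limitations. The exponent of the drift is constant; this loses nothing with respect to \cite[Theorem 1.1]{V}, where only its infimum enters. Also, we do not characterize \eqref{C0} for the Dirichlet problem alone, for which our conditions are sufficient.
\end{remark}

We also construct an extension operator for boundary data (Lemma \ref{ext}); whether this can be done was left open in \cite[Section 2.2.2]{V}. It gives the following result on curved domains.

\begin{Corollary}\label{cor}
Let $k\ge0$, $\Omega=\{x_n>\varphi(x')\}$ with $\varphi(0)=0$, $\alpha:\overline\Omega\cap B_1\to[0,1]$, and $\alpha'(x')=\alpha(x',\varphi(x'))$. Assume \eqref{A}, \eqref{T} and \eqref{D} near $0$, with $\overline\Omega$ and $\partial\Omega$ in place of the half-space and its boundary. Let $\varphi\in C^{k+1,\alpha'(\cdot)}$ and $A,F\in C^{k,\alpha(\cdot)}$, and let $g\in C^{k+1,\alpha'(\cdot)}$ or $h\in C^{k,\alpha'(\cdot)}$ as functions of $x'$. Then every weak solution of $-\dv(A\nabla u)=\dv F$ in $\Omega\cap B_1$ with the corresponding boundary condition belongs to $C^{k+1,\alpha(\cdot)}$ in a neighbourhood of $0$ in $\overline\Omega$.
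\end{Corollary}

This is stronger than the corresponding result of \cite{V} even for log-H\"older exponents, since the exponent obtained there is $\min\{\alpha(x),\alpha'(x')\}$.

Section \ref{s2} proves sufficiency and Section \ref{s3} proves necessity. Section \ref{s4} contains the examples and the proof of Corollary \ref{cor}. Throughout, $\bar y=(y',0)$, $y^*=(y',-y_n)$, and a set is \emph{symmetric} if it is invariant under $y\mapsto y^*$.

\section{H\"older and gradient estimates for general exponents}\label{s2}

Besides the De Giorgi--Nash--Moser theory \cite[Chapter 8]{GT}, we use two classical estimates with constant exponents. Both are also contained in \cite{V}. First, \eqref{C1} holds for $\alpha\equiv\eps\in(0,1)$ and $p=m_1=m_2=n/(1-\eps)$. Second, \eqref{C0} holds for every constant $\alpha\in(0,1)$ when $f,F,V,g$ vanish and $m>n$.

\subsection{The modulus and an extension operator}
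The definition of $\omega$ gives, for $0<t\le r\le1$ and $|z-y|\le r$,
\begin{equation}\label{om}
r\le\omega(y,r)\le r^{\alpha(y)},\qquad \tfrac tr\,\omega(y,r)\le\omega(y,t)\le\omega(y,r),\qquad\omega(z,r)\le2\omega(y,r).
\end{equation}
Assume \eqref{A}. Let $R<R_1<1$ and $\overline\alpha=\sup_{B_{R_1}^+}\alpha$. Points outside $B_{R_1}$ contribute at least $R_1-R$ to the infimum defining $\omega$. Hence
\begin{equation}\label{growth}
\omega(y,r)\le C(r/t)^{\overline\alpha}\omega(y,t)\qquad(y\in B_R^+,\ t\le r\le1).
\end{equation}
Summing a geometric series, we get the usual iteration lemma. If $\beta>\overline\alpha$ and $\theta,\rho\in(0,1)$ are fixed, then
\begin{equation}\label{iter}
a_{j+1}\le\theta^\beta a_j+C\omega(y,\theta^j\rho)\quad\Longrightarrow\quad a_j\le C'(1+a_0)\,\omega(y,\theta^j\rho).
\end{equation}

\begin{Lemma}\label{osc}
Let $R<R_1\le1$.
\begin{itemize}
\item[i)] If $y\in B_R^+$ and $r\le R_1-R$, then $\osc_{B_r^+(y)}U\le C\|U\|_{C^{0,\alpha(\cdot)}(B_{R_1}^+)}\omega(y,r)$.
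\item[ii)] If $U$ is continuous, $|U|\le1$ and $\osc_{B_r^+(y)}U\le\omega(y,r)$ for all $y\in B_R^+$ and $r\le\rho$, then $\|U\|_{C^{0,\alpha(\cdot)}(B_R^+)}\le C(\rho)$.
\item[iii)] If $r\le1$ and $\phi$ is supported in $\overline{B_r(y)}$ with $|\phi|+r|\nabla\phi|\le\omega(y,r)$, then $\|\phi\|_{C^{0,\alpha(\cdot)}(B_1^+)}\le C$.
\end{itemize}
The same statements hold on $B_1'$ with $\omega_\partial$.
\end{Lemma}
\begin{proof}
i) If $x\in B_{R_1}^+$ and $z\in B_r^+(y)$, then $|U(z)-U(x)|\le\|U\|(r+|x-y|)^{\alpha(x)}$. For the remaining $x$ we have $(r+|x-y|)^{\alpha(x)}\ge R_1-R$.

ii) Use $\omega(x,2|x-z|)\le2|x-z|^{\alpha(x)}$.

iii) If $|x-y|<2r$, then $\omega(y,r)\le3r^{\alpha(x)}$ and $|\phi(x)-\phi(z)|\le2\omega(y,r)(|x-z|/r)^{\alpha(x)}$. If $|x-y|\ge2r$, only points $z\in B_r(y)$ matter, and for them $r+|x-y|\le3|x-z|$.
\end{proof}

\begin{Lemma}\label{dens}
Let $e$ be a Lebesgue exponent on an open subset of $\R^d$, and let $0<\kappa\le d$. If $\|\chi_{B_r(y)}\|_{e(\cdot)}=O(r^\kappa)$ as $r\to0$ at every point $y$, then $e\le d/\kappa$ a.e.
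\end{Lemma}
\begin{proof}
Let $a>d/\kappa$. At a density point $y$ of $E=\{e>a\}$ we would have, for small $r$, the bound $\|\chi_{B_r(y)}\|_{e(\cdot)}\ge|E\cap B_r(y)|^{1/a}\ge cr^{d/a}$. Hence $|E|=0$.
\end{proof}

Fix $\eta\in C_c^\infty(B_1')$ with integral one. Given $g$ on $B_1'$ and $R<1$, multiply $g$ by a cut-off function in $C_c^\infty(B_1')$ equal to $1$ on $B_R'$, and set
\[
\Ext g(z)=\int_{\R^{n-1}}g(z'-z_n\xi)\eta(\xi)\,d\xi .
\]
This operator does not depend on $\alpha$, and $\Ext g=g$ on $B_R'$.

\begin{Lemma}\label{ext}
If \eqref{T} holds, then $\|\Ext g\|_{C^{k,\alpha(\cdot)}(B_R^+)}\le C\|g\|_{C^{k,\alpha(\cdot)}(B_1')}$ for all $k\ge0$.
\end{Lemma}
\begin{proof}
Let $g$ have norm one. Each derivative of $\Ext g$ of order at most $k$ is a sum of terms $U(z)=\int\gamma(z'-z_n\xi)\tilde\eta(\xi)\,d\xi$, where $\gamma$ is a derivative of $g$ of the same order and $\tilde\eta\in C_c^\infty(B_1')$. If $r\ge y_n/2$, then Lemma \ref{osc}, \eqref{T} and \eqref{om} give
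\[
\osc_{B_r^+(y)}U\le C\osc_{B'_{4r}(\bar y)}\gamma\le C\omega(y,r).
\]
If $r<y_n/2$, differentiate the kernel. The resulting kernels have mean zero, so on $B_r(y)$ we get $|\nabla U|\le C\omega(y,y_n)/y_n\le C\omega(y,r)/r$. Lemma \ref{osc} ii) concludes the proof.
\end{proof}

In the rest of this section we fix $R$ and normalize the bracket on the right of \eqref{C0} or \eqref{C1} to be at most $1$. We use the hypotheses with larger values of $R$, and consider only radii below a small uniform $\rho$. We also fix $\beta\in(\overline\alpha,1)$.

\subsection{Sufficiency for the H\"older estimate}
By H\"older's inequality, \eqref{Q} gives $\int_{B_r^+(y)}W_{y,r}\le C$. Since $\omega(y,r)\le r^{\underline\alpha}$, conditions \eqref{P}, \eqref{Q} and Lemma \ref{dens} yield
\begin{equation}\label{low}
p,m_1\ge\frac n{2-\underline\alpha},\qquad q\ge\frac n{1-\underline\alpha},\qquad s\ge\frac{n-1}{1-\underline\alpha}\qquad\text{a.e.}
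\end{equation}
In particular $q'\le2$ and $1/\tilde p=1/q+1/m$, and the De Giorgi--Nash--Moser theory applies.

\step{Step 1: potentials of the data.}
Let $\mu=(f+Vu)\,dz+h\,dz'$, with $h=0$ in the Dirichlet case, and put
\[
\mathcal E_\sigma(y,t)=t^{2-n}|\mu|(B_t^+(y))+t^{1-n/\sigma}\|F\|_{L^\sigma(B_t^+(y))}.
\]
Fix $\sigma_0>1$ with $\sigma_0'>\max\{n,2\tau'\}$. We claim that
\begin{equation}\label{pot}
\int_0^r\mathcal E_{\sigma_0}(y,t)\,\frac{dt}t+\|K_{y,r}F\|_{m'}\le C\omega(y,r).
\end{equation}
Suppose first that the ball is regular. For any measure $\lambda\ge0$,
\begin{equation}\label{fub}
\int K_{y,r}\,d\lambda=\int_0^rt^{1-n}\lambda(B_t(y))\,dt.
\end{equation}
So \eqref{P} and \eqref{dual} bound the term with $\mu$. They also bound $\int K_{y,r}|b_0F|$ whenever $\|b_0\|_m\le1$, because $|b_0F|^{\tilde p}\le|b_0|^m+|F|^q$. This controls $\|K_{y,r}F\|_{m'}$.

For the remaining term choose $G_j\ge0$ on $S_j$ with
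\[
\int_{S_j}G_j^{\sigma_0'}\le t_j^n,\qquad\int_{S_j}|F|G_j=t_j^{n/\sigma_0'}\|F\|_{L^{\sigma_0}(S_j)}.
\]
Young's inequality, $q'\le2$ and \eqref{Q} give
\[
\frac1{\omega(y,r)}\sum_jt_j^{1-n/\sigma_0}\|F\|_{L^{\sigma_0}(S_j)}\le\int|F|^q+\sum_j\int_{S_j}W_{y,r}(1+G_j^2)\le C.
\]
Since $\sigma_0<n$, the sum on the left controls $\int_0^rt^{-n/\sigma_0}\|F\|_{L^{\sigma_0}(B_t^+(y))}\,dt$.

If $0<y_n<2r$, split all the integrals in $t$, including \eqref{fub} with $d\lambda=|b_0F|\,dz$, at $t=y_n/2$. For larger $t$ use $B_t(y)\subset B_{3t}(\bar y)$. This reduces \eqref{pot} to regular balls.

\step{Step 2: a decay inequality.}
In Steps 2--4 we assume $g=0$ in the Dirichlet case. For $\sigma\in\{\sigma_0,m'\}\subset(1,n')$ let $\Phi_\sigma(t)=t^{1-n/\sigma}\|\nabla u\|_{L^\sigma(B_t^+(y))}$. We claim that for suitable $\theta$ and $\rho$, with $\theta^\beta\le1/4$, and all $t\le\rho$,
\begin{equation}\label{decay}
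\Phi_\sigma(\theta t)\le\tfrac12\theta^\beta\Phi_\sigma(t)+C\mathcal E_\sigma(y,t)+Ct^{2-n}\int_{B_t^+(y)}|b||\nabla u|.
\end{equation}
A linear map preserving the half-space turns $A(y)$ into the identity, and distorts balls by bounded factors. In the new variables,
\[
-\Delta u=\tilde\mu+\dv H,\qquad\tilde\mu=\mu+b\cdot\nabla u,\qquad H=F+(A-I)\nabla u.
\]
After odd reflection (Dirichlet case) or even reflection (conormal case), this equation holds in the full ball $B=B_t(y)$. Let $w$ be the Newtonian potential of $\chi_B\tilde\mu+\dv(\chi_BH)$. Since $1<\sigma<n'$, the Calder\'on--Zygmund inequality gives
\[
\|\nabla w\|_{L^\sigma(B)}\le Ct^{1-n+n/\sigma}|\tilde\mu|(B)+C\|H\|_{L^\sigma(B)}.
\]
The function $u-w$ is harmonic in $B$. We therefore obtain \eqref{decay} with $C\theta+C_\theta\osc_{B_t^+(y)}A$ in place of $\frac12\theta^\beta$. Now choose first $\theta$ and then $\rho$.

Since $u$ is bounded, Caccioppoli's inequality also gives $\Phi_\sigma(\rho)\le C$.

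\step{Step 3: the drift.}
For $\sigma=m'$, the last term of \eqref{decay} is at most $Ct^{1-n/m}\|b\|_m\Phi_{m'}(t)$. It is absorbed if $\rho$ is small. Thus $a(t)=t^{2-n}\|\nabla u\|_{L^{m'}(B_t^+(y))}=t^{1-n/m}\Phi_{m'}(t)$ satisfies
\begin{equation}\label{rec}
a(\theta t)\le\theta^\beta a(t)+Ct^{2-n}\|F\|_{L^{m'}(B_t^+(y))}+Ct^{1-n/m}\omega(y,t),
\end{equation}
where we used \eqref{pot} on $B_{2t}(y)$. For the same reason the middle term is at most $C\omega(y,t)$. So $a(t)\le C\omega(y,t)$ by \eqref{iter}.

Let $r_j=\theta^jr$. Put $\lambda_j=1$ if $n\ge3$, and $\lambda_j=(j+1)^{1/m}$ if $n=2$. On $B_r(y)$ we have
\[
\sum_{j:\,r_j>|z-y|}(\lambda_jr_j^{2-n})^{m'}\approx K_{y,2r}(z)^{m'}.
\]
Multiply \eqref{rec} at $t=r_j$ by $\lambda_{j+1}\le2\lambda_j$, take $\ell^{m'}$ norms over finitely many $j$, and absorb. This gives
\[
\|K_{y,r}\nabla u\|_{m'}\le C\|(\lambda_ja(r_j))_j\|_{\ell^{m'}}\le C\big(a(r)+\|K_{y,2r}F\|_{m'}+\omega(y,r)\big)\le C\omega(y,r).
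\]
Hence $\int K_{y,r}|b||\nabla u|\le C\omega(y,r)$.

\step{Step 4: summation.}
Take $\sigma=\sigma_0$ in \eqref{decay}. By \eqref{pot}, \eqref{fub} and Step 3, the last two terms, summed over $t=\theta^jr$, are at most $C\omega(y,r)$. Then \eqref{iter} gives $\Phi_{\sigma_0}(r)\le C\omega(y,r)$, and summing \eqref{decay} gives
\[
\sum_j\Phi_{\sigma_0}(\theta^jr)\le C\omega(y,r).
\]
By Poincar\'e's inequality, $u(y)$ differs from the mean of $u$ on $B_r^+(y)$ by at most $C\omega(y,r)$. For $z\in B_r^+(y)$, the means on $B_r^+(z)$ and $B_{2r}^+(y)$ also differ by at most $C\omega(y,r)$. Hence $\osc_{B_r^+(y)}u\le C\omega(y,r)$, and \eqref{C0} follows from Lemma \ref{osc}. Condition \eqref{T} has not been used.

\step{Step 5: Dirichlet data.}
Let $\mathcal L=-\dv(A\nabla\,\cdot)-b\cdot\nabla$. Take $\rho$ so small that $\mathcal L$ is coercive on half-balls of radius at most $\rho$. It then satisfies the maximum principle there. If $y_n\ge\rho/4$, Steps 2--4 apply to $u$ on small interior balls.

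If $y_n<\rho/4$, write $u=u_1+u_2$ in $B_\rho^+(\bar y)$, where $u_1\in H_0^1$ solves $\mathcal Lu_1=f+Vu+\dv F$. By \eqref{low}, $|u_1|\le C$, and Steps 2--4 apply to $u_1$.

Put $a(t)=\|u_2-g(\bar y)\|_{L^\infty(B_t^+(\bar y))}$ and $\kappa=\osc_{B_t'(\bar y)}g$. By \eqref{T}, $\kappa\le C\omega(\bar y,t)$. Let $w$ solve $\mathcal Lw=0$ in $B_t^+(\bar y)$, with the boundary values of $u_2-g(\bar y)$ truncated at the levels $\pm\kappa$. Then $|w|\le\kappa$, and $u_2-g(\bar y)-w$ is a solution vanishing on $B_t'(\bar y)$. The classical estimate with an exponent $\beta_1\in(\beta,1)$ gives
\[
a(\theta t)\le C\theta^{\beta_1}(a(t)+\kappa)+\kappa.
\]
Taking $\theta$ small, \eqref{iter} yields $a(t)\le C\omega(\bar y,t)$. Thus $\osc_{B_r^+(y)}u_2\le C\omega(y,r)$ for $r\ge y_n$. For $r<y_n$, the classical interior estimate and \eqref{growth} give
\[
\osc_{B_r(y)}u_2\le C(r/y_n)^\beta\omega(y,y_n)\le C\omega(y,r).
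\]
This proves sufficiency in Theorem \ref{th1}.\qed

\subsection{Sufficiency for the gradient estimate}
By monotonicity, \eqref{D} is equivalent to
\begin{equation}\label{half}
\omega(y,\theta_0r)\le\tfrac12\omega(y,r)\qquad\text{for some }\theta_0=\theta_0(R)\in(0,1).
\end{equation}
Hence, locally, $\omega(y,r)\le Cr^\eps$ for some $\eps\in(0,1)$. By Lemma \ref{osc} and \eqref{T}, the functions $A,F,\nabla g,h$ are locally $C^{0,\eps}$. By \eqref{M} and Lemma \ref{dens}, locally $p,m_1,m_2\ge n/(1-\eps)$. The classical estimate therefore bounds $u$ in $C^{1,\eps}_{\rm loc}$. By \eqref{M} again, $\tilde f=f+Vu+b\cdot\nabla u$ satisfies
\begin{equation}\label{mor}
\int_{B_t^+(y)}\varrho_{y,t}|\tilde f|\le Ct^{n-1}\omega(y,t).
\end{equation}

\step{Step 1: freezing and reflecting.}
In the Dirichlet case, replace $u$ by $u-\Ext g$ and $F$ by $F+A\nabla\Ext g$. By Lemma \ref{ext} we may thus assume $g=0$, and we put $U=u$. In the conormal case put $U=u-cz_n$, where $c$ is chosen so that $(cA(y)e_n+F(y))\cdot\nu=h(\bar y)$.

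In both cases $U$ solves a problem with the constant matrix $A(y)$, source $\tilde f$ and field
\[
H=F-F(y)+(A-A(y))\nabla u,\qquad|H|\le C\omega(y,t)\ \text{ on }B_t^+(y).
\]
Its boundary datum is $0$ or $h-h(\bar y)$. By \eqref{T}, $|h-h(\bar y)|\le C\omega(y,t)$ on $B_t'(y)$. After the linear change of variables and the reflection used above, we get $-\Delta U=\mu+\dv H$ in a full ball around $y$. Here $\mu$ collects $\tilde f$ and the conormal datum.

\step{Step 2: comparison.}
Let $B=B_t(y)$ if $t\le y_n/2$, and $B=B_{3t}(\bar y)$ otherwise. Let $w,\zeta\in H_0^1(B)$ solve
\[
-\Delta w=\mu+\dv H,\qquad-\Delta\zeta=\operatorname{sign}w.
\]
Then $|\zeta|\le Ct^2$ and $|\nabla\zeta|\le Ct$. If the condition is Dirichlet and $B$ is centred at $\bar y$, then $w$ and $\zeta$ are odd, so $|\zeta|\le Ct|z_n|$. In all cases, \eqref{mor} and Step 1 give
\[
\int_B|w|=\int_B\zeta\,d\mu-\int_BH\cdot\nabla\zeta\le Ct^{n+1}\omega(y,t).
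\]
The function $U-w$ is harmonic in $B_t(y)$. So $\Psi(t)=t^{-n-1}\inf_\ell\int_{B_t(y)}|U-\ell|$, where $\ell$ ranges over affine functions, satisfies
\[
\Psi(\theta t)\le C\theta\Psi(t)+C_\theta\,\omega(y,t).
\]
Taking $\theta$ small, \eqref{iter} gives $\Psi(t)\le C\omega(y,t)$.

\step{Step 3: summation.}
In the original variables, we have found affine functions $\ell_{y,t}$ with $\int_{B_t^+(y)}|u-\ell_{y,t}|\le Ct^{n+1}\omega(y,t)$. Hence
\[
|\nabla\ell_{z,t}-\nabla\ell_{y,2t}|\le C\omega(y,t)\qquad\text{for }|z-y|\le t.
\]
Also $\nabla\ell_{y,t}\to\nabla u(y)$ as $t\to0$, since $u\in C^1$. Summing over dyadic radii and using \eqref{D}, we get $|\nabla u(y)-\nabla\ell_{y,t}|\le C\omega(y,t)$. Therefore $\osc_{B_t^+(y)}\nabla u\le C\omega(y,t)$. By Lemma \ref{osc}, this proves sufficiency in Theorem \ref{th2}.\qed

\section{A concentration scheme and necessity of the conditions}\label{s3}

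\subsection{Concentrating a gradient on a prescribed set}
By Meyers' theorem \cite{Me}, gradients of solutions are highly integrable when $A$ is close to the identity. Radial examples \cite{Me} and laminates \cite{AFS} show that they can still be large, on sets produced by the construction. We need them to be large on a set given in advance. We shall build pairs of a gradient and a divergence-free field, as in \cite{IS}, and use random dyadic grids, an idea from \cite{NTV}.

For an open set $G$ let $d_G(z)=\dist(z,G^c)$. A measurable set $E\subset G$ is \emph{$a$-thin in $G$} if
\[
|E\cap B_\rho(z)|\le a|B_\rho|\qquad\text{for all }z\in E\text{ and }\rho\ge d_G(z).
\]

\begin{Proposition}\label{conc}
Let $1<\sigma\le2$ and $0<\delta<1$. There are $L>1$ and $\gamma>0$, depending only on $n,\sigma,\delta$, such that the following holds for every integer $k\ge0$. Let $G\subset B_1$ be open and symmetric. Let $v$ be even in $z_n$ and harmonic in $G$, with
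\[
0<\sup_G|\nabla v|\le8^n\inf_G|\nabla v|<\infty.
\]
Let $E$ be symmetric and $L^{-k}$-thin in $G$. Then there is $\psi\in W^{2,4}$, even in $z_n$ and compactly supported in $G$, such that $w=v+\partial_1\psi$ satisfies
\[
|\Delta\psi|\le\delta|\nabla w|\ \text{ a.e. in }G,\qquad\int_E|\nabla w|^\sigma\ge(1+\gamma)^k\int_E|\nabla v|^\sigma .
\]
\end{Proposition}

Such a function $w$ solves an equation close to Laplace's. Indeed, put $\xi=\nabla w$, $X=-\Delta\psi\,e_1$ and
\begin{equation}\label{matrix}
A=I+\frac{X\otimes\xi+\xi\otimes X}{|\xi|^2}-\frac{(X\cdot\xi)\,\xi\otimes\xi}{|\xi|^4},
\end{equation}
with $A=I$ where $X=0$. Then $A$ is symmetric, $|A-I|\le3\delta$, and
\begin{equation}\label{flux}
A\nabla w=\nabla v+Z,\qquad Z=\nabla\partial_1\psi-\Delta\psi\,e_1,\qquad\dv Z=0.
\end{equation}

We first describe a single step of the construction. Let $Q$ be $(0,1)^n$ or $(0,1)^{n-1}\times(-1,1)$, and let $Q^\kappa=\{z\in Q:\dist(z,\partial Q)>\kappa\}$. Let $\kappa_0\le1/4$ be a dimensional constant, to be fixed below.

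\begin{Lemma}\label{one}
There are $t_0,C>0$ depending only on $n$, and for each $\kappa\le\kappa_0/4$ there is $\eps_0>0$, with the following property. Let $0<t\le t_0$, and let $U\subset Q^{\kappa/2}$ be open with $|U|\le\eps_0$. Then there is $\psi\in W^{2,4}$, compactly supported in $Q$, such that $\Theta=\nabla\partial_1\psi$ satisfies:
\begin{itemize}
\item[i)] $|\Delta\psi|\le C$, and $\Delta\psi=0$ a.e. on $U\cup\{t|\Theta|\ge1/2\}$;
\item[ii)] $|\Theta|\ge1/2$ on $Q^{\kappa_0}$;
\item[iii)] $\int_U|\Theta|^4\le C|U|$.
\end{itemize}
If $Q$ and $U$ are symmetric, then $\psi$ is even in $z_n$.
\end{Lemma}
\begin{proof}
Take $\psi_0\in C_c^\infty(Q^{\kappa_0/4})$ equal to $(z_1^2-z_n^2)/2$ on $Q^{\kappa_0/2}$. Let $\vartheta$ be a Lipschitz function with values in $[0,1]$, equal to $0$ on $[0,1/4]$ and to $1$ on $[1/2,\infty)$. Let $Nf$ be the Newtonian potential, with $\Delta Nf=f$. By the Calder\'on--Zygmund inequality, the map
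\[
f\longmapsto\Delta\psi_0\,\Big[\chi_U+\chi_{U^c}\,\vartheta\big(t|\nabla\partial_1(\psi_0-Nf)|\big)\Big]
\]
has Lipschitz constant at most $1/2$ on $L^4(Q)$ if $t_0$ is small. For small $t_0$ it also sends $0$ to $\chi_U\Delta\psi_0$. Its fixed point $f$ therefore satisfies $\|f\|_4\le C|U|^{1/4}$, and is supported in $Q^{\kappa_0/4}\setminus Q^{\kappa_0/2}$.

Put $\psi=\psi_0-\zeta Nf$, where $\zeta\in C_c^\infty(Q)$ equals $1$ on $Q^{\kappa/2}$ and $|D^i\zeta|\le C\kappa^{-i}$ for $i\le2$. On $Q^{\kappa/2}$,
\[
\Delta\psi=\Delta\psi_0\,\chi_{U^c}\big(1-\vartheta(t|\Theta|)\big).
\]
On $Q\setminus Q^{\kappa/2}$ we have $|D^2\psi|\le C\kappa^{-2}\|f\|_1\le1$ if $\eps_0$ is small. This proves i). On $Q^{\kappa_0}$ we have $|\Theta-e_1|\le C\|f\|_1$, which proves ii). Next, $\|\Theta\|_{L^4(U)}\le C|U|^{1/4}+C\|f\|_4$, which proves iii). In the symmetric case take $\psi_0$ and $\zeta$ even; the fixed point is then even by uniqueness.
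\end{proof}

\begin{proof}[Proof of Proposition \ref{conc}]
We use induction on $k$. For $k=0$ take $\psi=0$. Let $k\ge1$, $a=L^{-k}$, $|E|>0$ and $d\nu=\chi_E|\nabla v|^\sigma dz$. We shall choose $t$ small in terms of $n,\sigma,\delta$, put $\kappa=t^4$, and then choose $\Lambda$ large and put $L=2\cdot4^n\Lambda$. In this proof $C$ depends only on $n$.

\step{Step 1: random Whitney cells.}
Translate the dyadic cubes of side at most $1$ by $(\xi,0)$ and dilate them by $\lambda$, with $(\xi,\lambda)$ uniformly distributed in $[0,1]^{n-1}\times[1,2]$. Take the maximal cubes $Q$ of this grid whose side $\ell$ satisfies $\ell\le c_0\dist(Q,G^c)$, where $c_0=c_0(n)$ is small. They form a symmetric partition of $G$, and
\begin{equation}\label{whit}
c_0d_G(z)/4\le\ell\le c_0d_G(z)\qquad(z\in Q).
\end{equation}
Merge each cube having a face on $\{z_n=0\}$ with its mirror image. Call the resulting open boxes \emph{cells}. By interior estimates for harmonic functions, $\sup_Q|\nabla v|\le\frac32\inf_Q|\nabla v|$ on each cell if $c_0$ is small. Let $Q^\kappa$ be the set of points of $Q$ at distance more than $\kappa\ell$ from $\partial Q$.

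For each fixed $z\in G$ and $\kappa\le1/2$,
\begin{equation}\label{prob}
\mathbb P\Big(z\notin\bigcup_QQ^\kappa\Big)\le C_1(n)\kappa .
\end{equation}
Indeed, by \eqref{whit} the side $\ell=\lambda2^{-i}$ allows at most four values of $i$. Fix one of them. Each tangential coordinate of $z$ is within $\kappa\ell$ of a grid plane with probability $2\kappa$. No cell has a face on $\{z_n=0\}$. So for the last coordinate we only need the probability that $c/\lambda$, with $c=2^i|z_n|$, is within $\kappa$ of a positive integer. This requires $c\ge1/2$, at most $2c$ integers are involved, and $c/\lambda$ has density at most $4/c$. The probability is thus at most $16\kappa$. This proves \eqref{prob}. We fix $\kappa_0=\min\{1/4,1/(4C_1)\}$.

\step{Step 2: a thinner set in each cell.}
We treat the symmetric cells and those in the upper half-space, and use reflection for the others. Rescale so that $\ell=1$ and $\inf_Q|\nabla v|=1$. Let $E_Q=E\cap Q^\kappa$. Thinness and \eqref{whit} give $|E_Q|\le Ca$.

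Let $U=\{\mathcal M\chi_{E_Q}>\Lambda a\}$, where $\mathcal M$ is the centred maximal operator. This set is open. It contains almost all of $E_Q$, since $\Lambda a<1$. Moreover
\begin{equation}\label{weak}
\Lambda a|U|\le C|E_Q|\le Ca,
\end{equation}
and $\mathcal M\chi_{E_Q}\le Ca\kappa^{-n}$ outside $Q^{\kappa/2}$. So for large $\Lambda$ we have $|U|\le\eps_0$ and $U\subset Q^{\kappa/2}$. By comparison with a nearest point of $U^c$,
\begin{equation}\label{thin}
|E_Q\cap B_\rho(z)|\le2^n\Lambda a|B_\rho|\qquad(z\in U,\ \rho\ge d_U(z)).
\end{equation}

Let $\psi_Q$ and $\Theta$ be given by Lemma \ref{one}. The field $\Theta$ is harmonic in $U$. Put
\[
G_Q=\{z\in U:t|\Theta(z)|<1/2\},\qquad E_Q'=\{z\in E_Q\cap U:d_{G_Q}(z)\ge d_U(z)/2\}.
\]
By \eqref{thin}, $E_Q'$ is $4^n\Lambda a$-thin in $G_Q$. After adding mirror images, it is $L^{1-k}$-thin.

Let $z\in(E_Q\cap U)\setminus E_Q'$ and $B=B_{d_U(z)}(z)$. Then $t|\Theta|\ge1/2$ at some point of $\frac12B$. By the mean value inequality, $|B|\le Ct^4\int_B|\Theta|^4$. Choose disjoint balls $B_i$ of this kind such that the balls $5B_i$ cover all these points. By \eqref{thin}, Lemma \ref{one} iii) and \eqref{weak},
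\begin{equation}\label{loss}
|E_Q\setminus E_Q'|\le C\Lambda a\sum_i|B_i|\le C\Lambda at^4|U|\le Ct^4|E_Q|.
\end{equation}

\step{Step 3: the gain.}
Let $w_\pm=v\pm t\partial_1\psi_Q$. Where $\Delta\psi_Q\ne0$ we have $|\nabla w_\pm|\ge1/2$. So for small $t$,
\begin{equation}\label{con}
|t\Delta\psi_Q|\le\delta|\nabla w_\pm|\qquad\text{a.e. in }Q.
\end{equation}
In $G_Q$ the functions $w_\pm$ are harmonic and $1/2\le|\nabla w_\pm|\le2$. By the convexity of $|\cdot|^\sigma$, we have there
\[
\tfrac12\big(|\nabla w_+|^\sigma+|\nabla w_-|^\sigma\big)\ge|\nabla v|^\sigma+\tfrac{\sigma-1}4t^2|\Theta|^2.
\]
Integrate over $E_Q'$ and use Lemma \ref{one} ii) and \eqref{loss}. For one of the two signs, the corresponding function $w_Q$ satisfies
\[
\int_{E_Q'}|\nabla w_Q|^\sigma\ge\nu(Q^\kappa)+c_1t^2\nu(Q^{\kappa_0})-Ct^4\nu(Q),\qquad c_1=c_1(\sigma)>0.
\]
This inequality is invariant under our rescaling. Sum its right-hand side over all cells. By \eqref{prob}, the expectation of the sum is at least
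\[
\big(1-C_1t^4+\tfrac34c_1t^2-Ct^4\big)\nu(G)\ge(1+2\gamma)\nu(G),\qquad\gamma=c_1t^2/4,
\]
if $t$ is small. So there are a grid and a finite symmetric family of cells with
\[
\sum_Q\int_{E_Q'}|\nabla w_Q|^\sigma\ge(1+\gamma)\nu(G).
\]

\step{Step 4: induction.}
For each selected cell, or mirror pair of cells, apply the inductive hypothesis to $w_Q$, $G_Q\cup G_Q^*$ and $E_Q'\cup(E_Q')^*$. Let $\psi$ be the sum of the resulting functions and of the rescaled functions $\pm t\psi_Q$. In $G_Q$ we have $\Delta\psi_Q=0$, so there the bound $|\Delta\psi|\le\delta|\nabla w|$ comes from the inductive hypothesis. In $Q\setminus G_Q$ it is \eqref{con}. Elsewhere $\psi=0$. Finally, $\int_E|\nabla w|^\sigma\ge(1+\gamma)^k\nu(G)$.
\end{proof}

\subsection{Necessity for the H\"older estimate}
Below, $B_r(y)$ is an $R$-ball, and we apply the assumed estimate on $B_{R_1}^+$ with $R_1=(1+R)/2$. The following solutions will serve for both theorems.

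\begin{Lemma}\label{test}
Let $M\ge1$ be an integer and $d\in\{0,1\}$. Put $(\hat y,\rho)=(y,2^{-M}r)$ if $y_n\ge2^{-M}r$, and $(\hat y,\rho)=(\bar y,r)$ otherwise. Let $\rho_j=2^{-j}\rho$. For either boundary condition with zero datum, there is a smooth solution of $-\Delta u=\dv F$, supported in $B_\rho(\hat y)$, such that:
\begin{itemize}
\item[i)] $|u|\le C\rho^{1+d}$ and $F=\sum_{j=0}^MF_j$, where $F_j$ is supported in $\{\rho_j/2\le|z-\hat y|\le\rho_j\}$ and $|F_j|+\rho_j|\nabla F_j|\le C\rho_j^d$;
\item[ii)] $u(z)=(M+1)P_0(z-\hat y)$ on $B_{\rho_M/2}(\hat y)$, where $P_0\ne0$ is a fixed homogeneous polynomial of degree $1+d$.
\end{itemize}
Moreover, $4^{-M}r\le\rho_j\le r$ and $\omega(\hat y,\rho_j)\approx\omega(y,\rho_j)$ for $0\le j\le M$.
\end{Lemma}
\begin{proof}
Let $P$ be the real part (conormal case) or the imaginary part (Dirichlet case) of $(z_1+iz_n)^{2+d}$. Let $\eta\in C_c^\infty(B_1)$ be radial and equal to $1$ on $B_{1/2}$. Put
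\[
\psi(z)=P(z-\hat y)\sum_{j=0}^M\eta\big((z-\hat y)/\rho_j\big),\qquad u=\partial_1\psi,\qquad F=-\Delta\psi\,e_1.
\]
The boundary condition holds by support or by parity. The last assertion follows from $|\hat y-y|\le\rho_M$ and \eqref{om}.
\end{proof}

Assume now that \eqref{C0} holds. The Dirichlet problem will be used only to prove \eqref{T}.

\step{Step 1: conditions \eqref{A} and \eqref{T}.}
Use Lemma \ref{test} with $d=0$ and $r=(1-R)/10$. The functions $u$ and $F$ are bounded independently of $M$. So \eqref{C0} and Lemma \ref{osc} give $M\rho_M\le C\omega(y,\rho_M)\le C\rho_M^{\alpha(y)}$, and hence
\[
M\le C(4^M/r)^{1-\alpha(y)}.
\]
Fixing $M\ge2C$ gives \eqref{A}.

For \eqref{T}, let $y_n=0$ and $g=\omega_\partial(y,r)\eta((\cdot-y)/r)$, with $\eta$ as above. Its norm is bounded by Lemma \ref{osc} iii). Let $u$ be its Poisson integral. Then $\omega_\partial(y,r)\le\osc_{B_r^+(y)}u\le C\omega(y,r)$.

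\step{Step 2: the exponents $p$, $s$, $m_1$, and a lower bound for $q$.}
Let $f\ge0$ be bounded and supported in $B_r^+(y)$. Let $u_f$ be the Newtonian potential of its even extension, normalized by $-\Delta u_f=f$. Put $R_2=(4R+1)/5<R_1$. The norms of $u_f$ in $L^1(B_1^+)$ and in $C^1(B_1^+\setminus B_{R_2})$ are at most $C\|f\|_1$. By interpolation, for $i\in\{0,1\}$, $\eps\in(0,1)$ and $\kappa>0$,
\begin{equation}\label{absorb}
\|u_f\|_{C^i(B_1^+)}\le\kappa\|u_f\|_{C^{i,\eps}(B_{R_2}^+)}+C_{\kappa,\eps}\|f\|_1.
\end{equation}
Taking $i=0$ and $\eps=\underline\alpha$, we can absorb $\|u_f\|_\infty$ in \eqref{C0}. Green's formula then gives
\[
\int_{B_1^+}K_{y,r}f\le u_f(y)\,|\partial B_1|-r^{1-n}\int_{\partial B_r(y)}u_f\le C\omega(y,r)\|f\|_{p(\cdot)}.
\]
By \eqref{dual}, this is \eqref{P} for $p$. The same argument with the single layer potential of a bounded $h\ge0$ gives \eqref{P} for $s$.

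For $m_1$, put
\begin{equation}\label{Vtrick}
u=1+\lambda u_f,\qquad V=\lambda f/u,\qquad\lambda^{-1}=2\big(\|f\|_{m_1(\cdot)}+\|u_f\|_\infty\big).
\end{equation}
Then $-\Delta u=Vu$, $\frac12\le u\le\frac32$ and $\|V\|_{m_1(\cdot)}\le1$. So \eqref{C0} gives the same bound for $u_f$ as before, with $m_1$ in place of $p$.

Finally, let $y_n\ge2r$. The function $u=\partial_1u_f$ solves $-\Delta u=\dv(fe_1)$, and $\|u\|_\infty$ is absorbed in the same way. Take $\phi\in C_c^\infty(B_{2r}(y))$ with $\nabla\phi=e_1$ on $B_r(y)$ and $|\Delta\phi|\le C/r$. Then
\[
\int f=\int(u-u(y))\Delta\phi\le Cr^{n-1+\underline\alpha}\|f\|_{q(\cdot)}.
\]
By Lemma \ref{dens}, $q\ge n/(1-\underline\alpha)$ a.e. In particular $q'\le2$.

\step{Step 3: a duality identity.}
From now on the ball is regular, and all coefficients and fields are extended to $B_1$ compatibly with even reflection. Let $F$ be bounded, and let $u\in H_0^1(B_1)$ solve
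\[
-\dv(A\nabla u)-b\cdot\nabla u=\dv F.
\]
We claim that there are $\delta\in(0,1/6)$ and $C$ such that
\begin{equation}\label{unif}
\|u\|_{C^{0,\alpha(\cdot)}(B_{R_1}^+)}\le C\|F\|_{q(\cdot)}
\end{equation}
whenever $A$ is measurable and symmetric, $|A-I|\le3\delta$ and $\|b\|_m\le\delta$.

For small $\delta$ the problem is coercive. So $u$ is even and solves the conormal problem with $h=0$. Moreover $\|u\|_\infty\le C\|F\|_{q(\cdot)}$ by Step 2. If the claim failed for continuous $A$, it would fail along a sequence $A_i\to I$ converging uniformly, with constants tending to infinity. Such a sequence has a common modulus of continuity, which contradicts \eqref{C0}. For measurable $A$, extend it by $I$ and mollify it. The solutions converge in $H^1$, so \eqref{unif} passes to the limit.

Put $v=K_{y,2r}$ if $y_n=0$, and $v=K_{y,2r}+K_{y^*,2r}$ otherwise. In $B_{2r}(y)\setminus\{y\}$ this function is harmonic and $|\nabla v|=|z-y|^{1-n}$. Suppose that $A=I$, $b=0$ and $F=0$ near $y$ and $y^*$. Suppose also that $w-v\in H^1$ has compact support in $B_1\setminus\{y,y^*\}$, and that
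\begin{equation}\label{adj}
A\nabla w-bw=\nabla v+Z,\qquad Z\in L^2\text{ compactly supported},\quad\dv Z=0.
\end{equation}
Since $u$ is harmonic near the poles, we may test with $w$. We get $-\int F\cdot\nabla w=\int\nabla v\cdot\nabla u$. The last integral is a dimensional multiple of the difference between $u(y)$ and the mean of $u$ on $\partial B_{2r}(y)$. Hence, by \eqref{unif},
\begin{equation}\label{key}
\Big|\int F\cdot\nabla w\Big|\le C\omega(y,r)\|F\|_{q(\cdot)}.
\end{equation}

\step{Step 4: the exponent $\tilde p$.}
Let $b_0\ge0$ be even, smooth and compactly supported in $\{v>0\}\setminus\{y,y^*\}$, with $\|b_0\|_m\le\delta/2$. For large $N$ put $A=I$ and
\[
w=v\Big(1+\frac{b_0\sin(Nz_1)}N\Big),\qquad b=\frac{\nabla(w-v)}w=b_0\cos(Nz_1)e_1+O(N^{-1}).
\]
Then \eqref{adj} holds with $Z=0$, and $\|b\|_m\le\delta$. Take $F=F_0\cos(Nz_1)e_1$ in \eqref{key}, where $F_0\ge0$ is even, bounded and zero near the poles. Let $N\to\infty$. By the Riemann--Lebesgue lemma and density,
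\[
\int_{B_1^+}K_{y,r}\,b_0F_0\le C\omega(y,r)\|b_0\|_m\|F_0\|_{q(\cdot)}
\]
for all $b_0,F_0\ge0$. Every $f\ge0$ with $\|f\|_{\tilde p(\cdot)}\le1$ factors as $f^{\tilde p/m}f^{\tilde p/q}$, with factors of norm at most $1$ in $L^m$ and $L^{q(\cdot)}$. So \eqref{P} holds for $\tilde p$.

\step{Step 5: condition \eqref{Q}.}
Write $W=W_{y,r}$ and $\sigma=n/(n-1+\overline\alpha)\in(1,2]$. By \eqref{growth}, $\omega(y,r)\ge cr^{\overline\alpha}$. On $\{q'\le\sigma\}$ we have $W\le(|z-y|^{1-n}/\omega(y,r))^\sigma$. For every $\tau$, this set therefore contributes to \eqref{Q} at most
\[
C\sum_jt_j^{n-(n-1)\sigma}r^{-\overline\alpha\sigma}\le C.
\]

Let $L$ and $\gamma$ be given by Proposition \ref{conc} for this $\sigma$ and the $\delta$ of Step 3. Put $\eps=\min\{1/2,\log(1+\gamma)/\log L\}$ and
\[
E_j(\lambda)=\{z\in S_j:q'>\sigma,\ W>\lambda\},\qquad
M_j=\sup_{\lambda>0}\lambda\,t_j^n\big(t_j^{-n}|E_j(\lambda)|\big)^{1-\eps}.
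\]
The number $M_j$ is finite because $W$ is bounded on $S_j$. Choose $\lambda_j$ attaining at least half of the supremum, and write $E_j=E_j(\lambda_j)$ and $|E_j|=\theta_jt_j^n$.

Let $G_j$ be the union of $\{t_j/4<|z-y|<2t_j\}$ and its mirror image. The set $E_j\cup E_j^*$ is $C\theta_j$-thin in $G_j$. Let $J$ be a finite set of indices that are congruent modulo $3$, so that the sets $G_j$, $j\in J$, are disjoint. Apply Proposition \ref{conc} to $v$ in each $G_j$ with $\theta_j>0$, taking the largest $k\ge0$ with $C\theta_j\le L^{-k}$, or $k=0$ if there is none. Adding the perturbations, we obtain a single function $w$ such that $Y=|\nabla w|/|\nabla v|$ satisfies
\begin{equation}\label{gain}
\int_{E_j}Y^\sigma\ge c\,\theta_j^{1-\eps}t_j^n\qquad(j\in J).
\end{equation}

By \eqref{flux}, condition \eqref{adj} holds with $b=0$ and the matrix \eqref{matrix}. Let $S=\bigcup_{j\in J}S_j$. Then \eqref{key} and \eqref{dual} give $\|\nabla w\|_{L^{q'(\cdot)}(S)}\le C\omega(y,r)$. Since $q'\le2$, this means that $\int_SWY^{q'}\le C$. The same argument with $w=v$ gives $\int_SW\le C$.

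On $E_j$ we have $Y^\sigma\le1+Y^{q'}$ and $W>\lambda_j$. So by \eqref{gain},
\[
c\sum_{j\in J}M_j\le\sum_{j\in J}\lambda_j\int_{E_j}Y^\sigma\le\int_SW(1+Y^{q'})\le C.
\]
The constant does not depend on $J$, so $\sum_jM_j\le C$. Now $t_j^{-n}M_j$ is the weak $L^{1/(1-\eps)}$ quasinorm of $W\chi_{\{q'>\sigma\}}$ on $S_j$ for the measure $t_j^{-n}dz$. Hence, for $1<\tau<1/(1-\eps)$,
\[
t_j^{n/\tau'}\|W\chi_{\{q'>\sigma\}}\|_{L^\tau(S_j)}\le CM_j.
\]
This proves \eqref{Q} and completes the proof of Theorem \ref{th1}.\qed

\subsection{Necessity for the gradient estimate}
Assume that \eqref{C1} holds for one of the two boundary conditions. We only use $A=I$.

\step{Step 1: conditions \eqref{A} and \eqref{D}.}
Suppose that for some $d\in\{0,1\}$ and some $R$-ball, the function $\omega(y,t)/t^d$ varies by a factor at most $2$ on $[4^{-M}r,r]$. We show that $M\le C$.

Multiply the pair $(u,F)$ of Lemma \ref{test} by $\lambda=\omega(y,r)/r^d$. Then $\lambda\rho_j^d\approx\omega(\hat y,\rho_j)$, and each point lies in the support of at most two of the $F_j$. So Lemma \ref{osc} iii) gives $\|\lambda F\|_{C^{0,\alpha(\cdot)}}\le C$. Also $|\lambda u|\le C$. Hence
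\[
\lambda\osc_{B_t^+(\hat y)}\nabla u\le C\omega(\hat y,t)\qquad(t\le\rho).
\]
If $d=0$ and $t=\rho$, the left side is at least $cM\lambda$. If $d=1$ and $t=\rho_M$, it is at least $cM\lambda\rho_M$. In both cases $M\le C$.

Fix $M$ larger than this bound. The case $d=0$ gives \eqref{half} with $\theta_0=4^{-M}$, and hence \eqref{D}. The case $d=1$ gives $\omega(y,4^{-M}r)\ge2\cdot4^{-M}\omega(y,r)$. By iteration, $t^{\alpha(y)}\ge\omega(y,t)\ge ct^{1-1/(2M)}$ for small $t$. So $\alpha(y)\le1-1/(2M)$, which is \eqref{A}.

\step{Step 2: condition \eqref{T}.}
Let $y_n=0$ and $\phi=\omega_\partial(y,r)\eta((\cdot-y)/r)$. Let $u$ be the Poisson integral of $g=r\phi$, or the single layer potential solving the conormal problem with $h=\phi$. The right side of \eqref{C1} is bounded by Lemma \ref{osc} iii). Hence $c\,\omega_\partial(y,r)\le\osc_{B_r^+(y)}\nabla u\le C\omega(y,r)$.

\step{Step 3: condition \eqref{M}.}
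Let $f$ and $u_f$ be as in \eqref{absorb}, using the odd extension in the Dirichlet case. By \eqref{D} and Lemma \ref{osc}, $C^{1,\alpha(\cdot)}(B_{R_1}^+)$ embeds into $C^{1,\eps}(B_{R_2}^+)$ for some $\eps>0$. We claim that, for each $e\in\{p,m_1,m_2\}$,
\[
\|u_f\|_{C^{1,\alpha(\cdot)}(B_{R_1}^+)}\le C\big(\|f\|_{e(\cdot)}+\|u_f\|_{C^1(B_1^+)}\big).
\]
For $p$ this is \eqref{C1}. For $m_1$ use \eqref{Vtrick}, with $g=1$ or $h=0$. For $m_2$ put
\[
u=z_1+\lambda u_f,\qquad b=\lambda f\frac{\nabla u}{|\nabla u|^2},\qquad\lambda^{-1}=2\big(\|f\|_{m_2(\cdot)}+\|u_f\|_{C^1(B_1^+)}\big).
\]
Then $|\nabla u|\ge1/2$, $-\Delta u=b\cdot\nabla u$ and $\|b\|_{m_2(\cdot)}\le1$, with $g=z_1$ or $h=0$. So the claim follows from \eqref{C1}.

By \eqref{absorb} we can drop the last term of the claim. Therefore
\[
\osc_{B_{2r}^+(y)}\nabla u_f\le C\omega(y,r)\|f\|_{e(\cdot)}.
\]
Test the equation with $\phi=\varrho_{y,r}\,\eta((\cdot-y)/2r)$, which satisfies $|\nabla\phi|\le C/r$:
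\[
\int f\varrho_{y,r}=\int_{B_1^+}\big(\nabla u_f-\nabla u_f(y)\big)\cdot\nabla\phi-\partial_nu_f(y)\int_{B_1'}\phi.
\]
The last term vanishes unless the condition is conormal and $y_n<2r$. In that case $\bar y\in B_{2r}^+(y)$ and $\partial_nu_f(\bar y)=0$. So the right side is always at most $Cr^{n-1}\omega(y,r)\|f\|_{e(\cdot)}$. Now \eqref{dual} gives \eqref{M}, and Theorem \ref{th2} is proved.\qed

\section{Examples and Schauder estimates}\label{s4}

\subsection{Examples}

\begin{example}\label{exlog}
Let $\alpha$ be log-H\"older continuous with $0<\inf\alpha\le\sup\alpha<1$. For $T=r+|x-y|$ we have $T^{\alpha(x)}\ge cT^{\alpha(y)}$. So $\omega(y,r)\approx r^{\alpha(y)}$, and the same holds for $\omega_\partial$ when $y_n=0$. Thus \eqref{A}, \eqref{T} and \eqref{D} hold.

The hypotheses of \cite[Theorem 1.1]{V} include
\[
\alpha\le\min\{2-n/p,\ 2-n/m_1,\ 1-n/q\},\qquad\alpha\le1-(n-1)/s\ \text{ on }B_1',
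\]
and they imply $\alpha\le2-n/\tilde p$. Those of \cite[Theorem 1.2]{V} include $\alpha\le1-n/e$ for $e=p,m_1,m_2$. Under these inequalities, each integrand arising from \eqref{P}, \eqref{Q} or \eqref{M} has the form $X(z)^{e'(z)}$. Here $X(z)\le C|z-y|^{-n}$, and $e'\le e_0$ for a log-H\"older function $e_0$, such as $n/(n-1+\alpha)$. Hence $X^{e'(z)}\le1+CX^{e_0(y)}$. The conditions then reduce to those for constant exponents, which hold by scaling, for every $\tau$.
\end{example}

\begin{example}\label{exvalley}
Let $\alpha(x)=\frac14+\mu(|x|)$, where $\mu(\rho)=\frac12(\log(e^2/\rho))^{-1/2}$. Put $w(y,t)=t^{1/4+\mu(|y|+t)}$ for $t\le1$. With $\rho=|y|+t$,
\[
t\log(1/t)\,\mu'(\rho)\le\rho\log(e^2/\rho)\,\mu'(\rho)=\mu(\rho)/2.
\]
So $w(y,t)/t^{1/4}$ is increasing in $t$. If $T=t+|x-y|\le1$, then $T^{\alpha(x)}\ge w(y,T)\ge w(y,t)$. Choosing $x$ with $|x-y|=t$ and $|x|=|y|+t$ gives the reverse bound. Thus $\omega\approx w$ on $R$-balls, and also $\omega_\partial\approx w$ when $y_n=0$. Conditions \eqref{A}, \eqref{T} and \eqref{D} follow.

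Here $\omega(0,t)$ is not comparable to any power of $t$. By Lemma \ref{osc}, the space $C^{0,\alpha(\cdot)}$ therefore differs from every space with a log-H\"older exponent.
\end{example}

\begin{example}\label{expeak}
Let $\mu\le1/2$ be a concave modulus of continuity such that $\mu(\rho)\log(1/\rho)$ is unbounded as $\rho\to0$. Let $\alpha(x)=\frac34-\mu(|x|)$. If $|y|=2\rho$, then $\omega(y,\rho)\le(3\rho)^{3/4}$. Distinguishing $|x|\le\rho$ from $|x|>\rho$, we also get
\[
\omega(y,t)\ge\min\{\rho^{3/4},t^{3/4-\mu(\rho)}\}=\rho^{3/4}\qquad\text{for }\rho^{1+\mu(\rho)}\le t\le\rho.
\]
So \eqref{D} fails, and \eqref{C1} is false even for the Laplacian.
\end{example}

\begin{example}\label{extau}
Let $0<a_0<a_1<1$. Put $\alpha(0)=a_1$ and $\alpha=a_0$ elsewhere, so that $\omega(y,r)\approx\min\{r^{a_0},(r+|y|)^{a_1}\}$. Let
\[
q_0=n/(1-a_0),\qquad r_i=4^{-i},\qquad\theta_i=r_i^{(a_1-a_0)q_0'}.
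\]
Take the cubes of a fine grid, of mesh $\ell_i\le r_i^{a_1/a_0}$, that lie in $B_{r_i}^+\setminus B_{r_i/2}^+$. Let $E_i$ be the union of the concentric cubes with $\theta_i$ times their volume. Put $q=q_0$ on $\bigcup E_i$ and $q=\infty$ elsewhere. For all $y$,
\[
\int_{E_i}|z-y|^{(1-n)q_0'}dz\le C\big(\ell_i^{a_0q_0'}+\theta_ir_i^{a_0q_0'}\big)\le Cr_i^{a_1q_0'}.
\]
Also $\int_{B_r(y)}|z-y|^{(1-n)q_0'}dz=Cr^{a_0q_0'}$. Together these give $\int_{B_r^+(y)}W_{y,r}\le C$, which is \eqref{Q} with $\tau=1$. But for $y=0$ and $r=r_i$, the term $j=0$ of \eqref{Q} is at least $c\theta_i^{1/\tau-1}$. This is unbounded for every $\tau>1$.
\end{example}

\subsection{Schauder estimates on curved domains}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{om}, the moduli change only by bounded factors under bi-Lipschitz maps. The same is true, locally, under restriction to smaller neighbourhoods. So \eqref{A}, \eqref{T} and \eqref{D} are preserved by these operations.

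\step{Case 1: flat boundary.}
For $k=0$ apply Theorem \ref{th2} with $p=m_1=m_2=\infty$. Condition \eqref{M} holds because $\omega(y,r)\ge r$.

For $k\ge1$ we use induction, as in \cite{V}. By \eqref{D}, \eqref{T} and the classical Schauder theory, $u\in C^{k+1,\eps}$ near $0$ for some $\eps>0$. For $i<n$, the function $\partial_iu$ solves a problem of the same type, with field $\partial_iF+(\partial_iA)\nabla u\in C^{k-1,\alpha(\cdot)}$ and datum $\partial_ig$ or $\partial_ih$. Hence $\partial_iu\in C^{k,\alpha(\cdot)}$ near $0$. Solving the equation for $\partial_{nn}u$ shows that $\partial_{nn}u\in C^{k-1,\alpha(\cdot)}$.

\step{Case 2: curved boundary.}
Put
\[
\Psi(y)=\big(y',\,Ny_n+\Ext\varphi(y)\big),\qquad N=1+\sup|\partial_n\Ext\varphi|.
\]
This is a bi-Lipschitz map from a neighbourhood of $0$ in $\{y_n\ge0\}$ onto a neighbourhood of $0$ in $\overline\Omega$. The exponent $\tilde\alpha=\alpha\circ\Psi$ satisfies \eqref{A}, \eqref{T} and \eqref{D}, and it equals $\alpha'$ on $\{y_n=0\}$. Since $\Ext$ does not depend on the exponent, Lemma \ref{ext} applies with $\tilde\alpha$. It gives $\Psi\in C^{k+1,\tilde\alpha(\cdot)}$ near $0$.

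Let $D=D\Psi$. The function $u\circ\Psi$ solves a flat problem with matrix and field
\[
(\det D)\,D^{-1}(A\circ\Psi)D^{-T},\qquad(\det D)\,D^{-1}(F\circ\Psi),
\]
both in $C^{k,\tilde\alpha(\cdot)}$. Its boundary datum is $g$ or $h\sqrt{1+|\nabla\varphi|^2}$. By Case 1, $u\circ\Psi\in C^{k+1,\tilde\alpha(\cdot)}$ near $0$. The derivatives of $u$ of order at most $k+1$, composed with $\Psi$, are polynomials in $1/\det D$ and in the derivatives of $u\circ\Psi$ and $\Psi$ of order at most $k+1$. Hence $u\in C^{k+1,\alpha(\cdot)}$ near $0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABD} D. Adamadze, A. Kh. Balci, L. Diening, \emph{Variable exponent regularity via Muckenhoupt condition}, arXiv:2608.12095 (2026).
\bibitem{AFS} K. Astala, D. Faraco, L. Sz\'ekelyhidi Jr., \emph{Convex integration and the $L^p$ theory of elliptic equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008).
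\bibitem{BS} N. K. Bari, S. B. Stechkin, \emph{Best approximations and differential properties of two conjugate functions}, Trudy Moskov. Mat. Obshch. 5 (1956).
\bibitem{BG1} P. M. Bies, P. G\'orka, \emph{Schauder theory in variable H\"older spaces}, J. Differential Equations 259 (2015); arXiv:1411.7862.
\bibitem{BG2} P. M. Bies, P. G\'orka, \emph{Cordes--Nirenberg theory in variable exponent spaces}, J. Differential Equations 262 (2017).
\bibitem{Ca} S. Campanato, \emph{Equazioni ellittiche del II ordine e spazi $\mathcal L^{(2,\lambda)}$}, Ann. Mat. Pura Appl. 69 (1965).
\bibitem{DHHR} L. Diening, P. Harjulehto, P. H\"ast\"o, M. R\r{u}\v{z}i\v{c}ka, \emph{Lebesgue and Sobolev Spaces with Variable Exponents}, Lecture Notes in Math. 2017, Springer, 2011.
\bibitem{DM} F. Duzaar, G. Mingione, \emph{Gradient estimates via non-linear potentials}, Amer. J. Math. 133 (2011).
\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
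\bibitem{IS} T. Iwaniec, C. Sbordone, \emph{Quasiharmonic fields}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001).
\bibitem{J} S. Jaffard, \emph{Wavelet techniques for pointwise regularity}, Ann. Fac. Sci. Toulouse Math. 15 (2006), 3--33.
\bibitem{Me} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 17 (1963).
\bibitem{N} E. Nakai, \emph{Generalized Campanato spaces with variable growth condition}, RIMS K\^oky\^uroku Bessatsu B74 (2019), 65--92.
\bibitem{NTV} F. Nazarov, S. Treil, A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. 190 (2003).
\bibitem{V} S. Vita, \emph{Boundary regularity estimates in H\"older spaces with variable exponent}, Calc. Var. Partial Differential Equations 61 (2022); arXiv:2106.01985. Numbering refers to the June 2021 preprint.
\end{thebibliography}

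\end{document}
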